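\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{mainth}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Pp}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bu}{\mathbf u}
\newcommand{\End}{\mathcal End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
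\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Moduli of Ulrich bundles on threefold scrolls]{Components of moduli spaces of Ulrich bundles on some threefold scrolls over $\FF_e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $3$-fold scrolls $X_e$ over $\FF_e$ on which Fania and Flamini constructed, in each rank, a generically smooth component of a moduli space of Ulrich bundles. These $3$-folds are fibred in cubic scrolls. For Ulrich bundles that are ACM on the fibres, which is a condition on Chern classes alone, we prove that the whole moduli stack is smooth and irreducible for every Chern character. An example shows that this fails without the condition.

For first Chern classes $r\xi+\varphi^*L$ we determine exactly which of these spaces are non-empty and which contain stable bundles. This answers the irreducibility question of Fania and Flamini. With all Chern classes fixed, their component is the entire moduli space. With only the rank and $c_1$ fixed, there are always at least three components. We also correct the list of Ulrich line bundles on $X_e$.
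\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $\cU$ on a smooth projective variety $X$ with a very ample divisor $\xi$ is \emph{Ulrich} if $\cU(-j\xi)$ has no cohomology for $1\leqslant j\leqslant\dim X$. These bundles have been studied intensively since \cite{ES}; see \cite{Be} for a survey. They are semistable, so once they are known to exist one asks:
\begin{itemize}
\item Which Chern classes occur, and which occur for stable bundles?
\item Are the corresponding moduli spaces smooth and irreducible?
\end{itemize}

We study these questions for the scrolls of \cite{FF1}. Let $C$ and $f$ be the usual generators of ${\rm Pic}(\FF_e)$, with $C^2=-e$, and put $\Oc(x,y)=\Oc_{\FF_e}(xC+yf)$. Fix integers with $e\geqslant0$ and $b-e<k<2b-4e$, and \emph{any} extension
\[
0\to A=\Oc(2,2b-k-2e)\to\E\to B=\Oc(1,k-b+2e)\to0 .
\]
Let $X=X_e=\Pp(\E)$, with scroll map $\varphi:X\to\FF_e$ and very ample tautological class $\xi$.

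For each $r\geqslant2$, the Main Theorem of Fania and Flamini \cite{FF1} singles out one class $c_1\in r\xi+\varphi^*{\rm Pic}(\FF_e)$. It gives one generically smooth component $\cM(r)$, with stable general member, of the moduli space of Ulrich bundles with that rank and first Chern class. Irreducibility of the moduli space is left open. In \cite{FF2} the component $\cM(r)$ is shown to be unirational, and irreducibility is proved for the analogous space on $\FF_e$. In \cite{FF3} further, ``sporadic'', components are built when $(e,b,k)=(0,2t,3t)$. The Ulrich bundles of the form $\xi\otimes\varphi^*\cF$ correspond to Ulrich bundles on $\FF_e$ by \cite{FLP}, and the first Chern classes of the latter were determined by Antonelli \cite{An}.

To describe entire moduli spaces we use the map $p=\pi\circ\varphi:X\to\Pp^1$, where $\pi$ is the ruling of $\FF_e$. Its fibres $Y$ are smooth cubic scrolls. Set
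\[
\kappa(\cU):=-\chi\big(\cU(-2\xi)|_Y\big).
\]
This number depends only on $\ch(\cU)$, and it vanishes for all the bundles constructed in \cite{FF1,FF2,FF3}. We write $\fM(\bu)$ for the stack of Ulrich bundles with Chern character $\bu$, and $\cM(\bu)$ for the moduli space of their $S$-equivalence classes.

\begin{mainth}
Let $(X,\xi)$ be as above.

\smallskip\noindent
{\rm(a)} The Ulrich line bundles on $X$ are exactly the following:
\begin{itemize}
\item[(i)] $L_1=\xi+\varphi^*\Oc(2,-1)$ and $L_2=\xi+\varphi^*\Oc(-1,b-1)$, if $e=0$;
\item[(ii)] $M_1=2\xi+\varphi^*\Oc(-1,-t-e-1)$ and $M_2=\varphi^*\Oc(2,b+t-1)$, if $\pi_*\E(-C-ef)\cong\Oc_{\Pp^1}(t)^{\oplus3}$.
\end{itemize}
Case {\rm(ii)} occurs for every $e\geqslant0$, for suitable $\E$.

\smallskip\noindent
{\rm(b)} Every Ulrich bundle has $\kappa\geqslant0$. If $\cU,\cU'$ are Ulrich with $\kappa=0$, then $\Ext^i(\cU,\cU')=0$ for $i\geqslant2$. For every Chern character $\bu$ with $\kappa=0$, the stack $\fM(\bu)$, if not empty, is smooth and irreducible, and $\cM(\bu)$ is irreducible and unirational.

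\smallskip\noindent
{\rm(c)} Let $r\geqslant2$. The classes in $r\xi+\varphi^*{\rm Pic}(\FF_e)$ which are first Chern classes of rank-$r$ Ulrich bundles are exactly
\[
c_1(r,a)=r\xi+\varphi^*\Oc\big(a-r,\ \tfrac13b(3r-a)+(a-2r)e-r\big),
\]
where $a\in\mathbb Z$ is such that, setting $a_0:=\min\{a,3r-a\}$, the number $N:=\frac13a_0b-er$ is a non-negative integer.

For such a class, the locus $\kappa=0$ in the moduli space is a disjoint union of irreducible components $\cM(r,a,v)$, defined by $\varphi_*c_2(\cU(-\xi))=vf$. The values of $v$ which occur are $0,1,\dots,N$ if $a_0\geqslant3$, and only $0$ if $a_0\leqslant2$. One has $v=0$ if and only if $\cU(-\xi)$ is a pull-back from $\FF_e$.

\smallskip\noindent
{\rm(d)} If $e>0$, every such $\cM(r,a,v)$ contains slope-stable bundles. If $e=0$, it does so if and only if
\[
r\leqslant\min\{2(N-v)+a_0,\ 4N+v-a_0\},
\]
which always holds when $a_0\geqslant r$. The stable locus is smooth, of dimension
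\[
\tfrac13(2b-3e)\,a(3r-a)-r^2-rv+1 .
\]

\smallskip\noindent
{\rm(e)} The hypothesis $\kappa=0$ cannot be removed from {\rm(b)}. For $(e,b,k)=(0,2t,3t)$ and $t\geqslant4$ there is a Chern character $\bu$ of rank $3$ for which the stable locus of $\cM(\bu)$ has components of different dimensions.
\end{mainth}

The proof consists of Theorems \ref{thm:line}, \ref{thm:van}, \ref{thm:exist}, \ref{thm:stable} and \ref{thm:counter}, together with Lemma \ref{lem:kappa} and Corollary \ref{cor:irr}.

The class chosen in \cite{FF1} is $c_1(r,3\lceil r/2\rceil)$. For it $a_0=3\lfloor r/2\rfloor\geqslant\max\{3,r\}$, and $N\geqslant2$ because $b\geqslant3e+2$. The component $\cM(r)$ is obtained by deforming extensions of twisted pull-backs, so it has $\kappa=v=0$. We therefore get the following.

\begin{maincor}
For every $X_e$ and every $r\geqslant2$, the moduli space of Ulrich bundles with the rank and first Chern class of \cite[Main Theorem]{FF1} is reducible. It has at least $\lfloor r/2\rfloor b-er+1\geqslant3$ pairwise disjoint unirational components with smooth non-empty stable locus, of dimensions
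\[
\lfloor r^2/4\rfloor(6b-9e)-r^2+1-rv,\qquad 0\leqslant v\leqslant\lfloor r/2\rfloor b-er .
\]
The component with $v=0$ is $\cM(r)$, and it contains every Ulrich bundle with its Chern character.
\end{maincor}

For $v=0$ the existence statement in (c) is due to Antonelli. For even $r$, the component of \cite[Theorem B]{FF3} is the one with $v=N$. Two statements of \cite{FF1} need correction. Its list of line bundles omits (a)(ii) for non-split $\E$, so the Ulrich complexity can be $1$ when $e>0$. Its value of $\dim\cM(r)$ for $e>0$ and $r$ odd is too large by $6(r-3)$.

Several ideas come from earlier work. Section \ref{S:irr} is modelled on Walter's use of prioritary sheaves on ruled surfaces \cite{Wa}. Imposing the Ulrich vanishings one at a time on an irreducible stack is the method of \cite{CoHu,An} on surfaces. The first step of the stability proof is Schofield's argument for general subrepresentations of quivers \cite{Sc}.

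There are six sections. Section \ref{S:prel} describes the restriction of an Ulrich bundle to the fibres of $p$, and Section \ref{S:line} treats line bundles. Section \ref{S:van} proves the vanishing of obstructions, and Section \ref{S:irr} deduces irreducibility. Section \ref{S:ex} is devoted to existence and stability. The example with $\kappa>0$ is in Section \ref{S:final}.

\subsection*{Notation and terminology}
The ground field is $\mathbb C$. Pull-backs and restrictions of divisors keep their names. A sheaf or complex is \emph{acyclic} if all its cohomology groups vanish. We put $\ext^i=\dim\Ext^i$ and $\chi(\cdot,\cdot)=\sum(-1)^i\ext^i$. A bundle $G$ is \emph{rigid} if $\ext^1(G,G)=0$. A bundle $G$ on $Y$ is \emph{ACM} if $H^1(G(j\xi))=0$ for all $j$. The \emph{degrees} of a coherent sheaf on $\Pp^1$ are the degrees of its line bundle summands.

\section{Preliminaries}\label{S:prel}

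We use the following standard facts (\cite{Be}, \cite[Thm.\ 2.9]{CH}). Ulrich bundles are globally generated and semistable, all with the same slope. Their Jordan--H\"older factors are Ulrich bundles, and for them stability equals slope-stability. If $\cU$ is Ulrich, so is its \emph{Ulrich dual} $\cU^\vee(K_X+4\xi)$.

Put
\[
H=C+ef,\qquad \alpha=2b-k-4e\geqslant1,\qquad\beta=k-b+e\geqslant1,\qquad n=\alpha+\beta+e=b-2e,
\]
so that $A=2H+\alpha f$ and $B=H+\beta f$. On $X$ we consider the surface $D=\Pp(B)\in|\xi-A|$ and the classes
\[
h=\xi-H,\qquad \Theta=K_X+2\xi=H+(n-2)f .
\]
The defining sequence of $\E$ shows that $h$, $h-f$ and $\xi-f$ are globally generated. It also shows that $T:=p_*\Oc(h)=\pi_*\E(-H)$ fits in
\begin{equation}\label{eq:T}
0\to\Oc(\alpha)\oplus\Oc(\alpha+e)\to T\to\Oc(\beta)\to0 .
\end{equation}
Let $\Omega$ be the kernel of $p^*T\to\Oc(h)$. We have the Koszul sequences
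\begin{gather}
0\to\Oc(-2h+(\alpha+n)f)\to p^*(\Lambda^2T)(-h)\to\Omega\to0,\label{eq:K1}\\
0\to\Oc(-H+ef)\to\Oc\oplus\Oc(ef)\to\Oc(H)\to0.\label{eq:K2}
\end{gather}

For an Ulrich bundle $\cU$ we always write
\[
W=\cU(-\xi),\qquad V=\cU(-2\xi).
\]
For any bundle $W$ on $X$ we put $W^*=W^\vee(\Theta)$; this corresponds to Ulrich duality. By Serre duality, $W(\xi)$ is Ulrich if and only if $W$, $W(-\xi)$ and $W^*$ are acyclic.

\begin{lemma}\label{lem:basic}
Let $\cU$ be Ulrich and let $M$ be a divisor class on $X$.
\begin{itemize}
\item[(i)] If $M+\xi$ is effective, then $H^3(V(M))=0$.
\item[(ii)] If $M$ is globally generated and $\xi-M$ is effective, then $H^2(V(M))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $H^3(V(-\xi))=0$ surjects onto $H^3(V(M))$. In (ii), two general sections give $0\to\Oc(-M)\to\Oc^{2}\to I_Z(M)\to0$ with $\dim Z\leqslant1$. By (i), $H^2(V\otimes I_Z(M))=0$, and this group surjects onto $H^2(V(M))$.
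\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\cU$ be Ulrich and let $Y$ be any fibre of $p$. Then $\kappa(\cU)=h^1(V|_Y)\geqslant0$, and $\kappa(\cU)=0$ if and only if $\cU|_Y$ is ACM. In that case $V|_Y$ is acyclic.
\end{lemma}

\begin{proof}
Lemma \ref{lem:basic} gives $H^2(V(\xi-f))=H^3(V(-f))=0$. Hence $H^1(V(\xi)|_Y)=H^2(V|_Y)=0$. So $\cU|_Y$ is $0$-regular, and $H^1(V(j\xi)|_Y)=0$ for $j\geqslant1$. The same argument for the Ulrich dual, with Serre duality on $Y$, gives $H^0(V|_Y)=0$ and $H^1(V(j\xi)|_Y)=0$ for $j\leqslant-1$.
\end{proof}

A fibre $Y$ is the plane blown up at a point. On it $h$ is the class of a line, $D$ is the exceptional curve, $H=h-D$ is the ruling, and $\xi=h+H$. The bundle $\Omega|_Y$ is the pull-back of $\Omega_{\Pp^2}(1)$, and it is a non-split extension
\begin{equation}\label{eq:Om}
0\to\Oc(-H)\to\Omega\to\Oc(-D)\to0 .
\end{equation}
By a theorem of Auslander and Reiten (\cite{AR}, \cite[16.12]{Yo}), the indecomposable ACM bundles on $Y$ are, up to twist by $\xi$, the four line bundles $\Oc(jH)$ with $-1\leqslant j\leqslant2$, and one bundle of rank two, which must be $\Omega$.

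Let $\cC$ be the class of ACM bundles $G$ on $Y$ with $G(-\xi)$ acyclic. It is closed under extensions and small deformations. Its members are the direct sums of the following eight bundles.
\[
\begin{array}{l|cccccccc}
G&\Oc(-H)&\Omega&\Oc(-D)&\Oc&\Oc(H)&\Oc(h)&\Omega(\xi)&\Oc(2H)\\ \hline
h^0(G)&0&0&0&1&2&3&6&3\\
d_0=c_1(G)\cdot H&0&-1&-1&0&0&1&1&0\\
d_1=c_1(G)\cdot D&-1&0&1&0&1&0&2&2\\
d_2=\chi(G(-H))&-1&-1&0&0&1&1&3&2\\
d_3=\chi(G(-2H))&-2&-2&0&-1&0&-1&0&1
\end{array}
\]
The duality $G\mapsto G^\vee(H)$ reverses the list, and $d_2=d_0+d_1$. Serre duality and $\chi(G(-\xi))=0$ give, for $G\in\cC$,
\begin{equation}\label{eq:chiY}
\chi(G,\Oc(-D))=-d_0,\quad\chi(G,\Oc(-H))=-d_1,\quad\chi(G,\Omega)=-d_2,\quad\chi(\Oc(2H),G)=d_3 .
\end{equation}
The eight bundles are $\xi$-semistable with slopes in $[-1,2]$, while $K_Y\cdot\xi=-5$. Hence
\begin{equation}\label{eq:ext2Y}
\Ext^2_Y(G,G')=0\qquad\text{for all }G,G'\in\cC .
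\end{equation}

\begin{dfntn}
A bundle $W$ on $X$ is \emph{standard} if $W|_Y\in\cC$ for every fibre $Y$. We call the bundles $W|_Y$ the \emph{fibres} of $W$.
\end{dfntn}

Thus an Ulrich bundle has $\kappa=0$ exactly when $W$ is standard. If $W$ is standard, then $R^1\varphi_*W=0$, the sheaf $P:=\varphi_*W$ is locally free, $R^ip_*W=0$ for $i>0$, and $Rp_*W(-\xi)=0$. We apply the decomposition of the derived category of a $\Pp^1$-bundle \cite{Or} to $\pi$ and to $\varphi$. It gives a complex $N_2$ on $\Pp^1$ and a distinguished triangle such that
\begin{equation}\label{eq:N2}
Q:=R\varphi_*W(-\xi)=\pi^*N_2(-H)[-1],\qquad \varphi^*P\to W\to p^*N_2(-D+\beta f).
\end{equation}
If $W$ is also acyclic, then $p_*W=\Oc(-1)^a$ with $a=h^0(W|_Y)$, and there is a triangle
\begin{equation}\label{eq:N1}
\Oc(-f)^a\to P\to\pi^*N_1(-H).
\end{equation}
Here $N_1=Rp_*W(-C)[1]$ and $N_2=Rp_*W(-h)[1]$. Both have cohomology only in degrees $-1$ and $0$, with $\cH^{-1}$ locally free.

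\section{Ulrich line bundles}\label{S:line}

\begin{theo}\label{thm:line}
Part {\rm(a)} of the Main Theorem holds. Given $(e,b,k)$, case {\rm(ii)} occurs for some extension $\E$ if and only if $3\mid k$ and $2k\geqslant3(b-e)$. All Ulrich line bundles have $\kappa=0$.
\end{theo}

\begin{proof}
Write an Ulrich line bundle as $j\xi+M$ with $M\in{\rm Pic}(\FF_e)$. It and its Ulrich dual are globally generated, so $0\leqslant j\leqslant2$. Duality exchanges $j=0$ and $j=2$. By Leray, the acyclic line bundles on $\FF_e$ are $-H+if$ for $i\in\mathbb Z$, the bundles $-f$ and $K_{\FF_e}+f$, and, if $e=0$, all the $iH-f$.

For $j=1$ we need $M$ and $M-A-B$ to be acyclic. Their degrees on $f$ differ by $3$. This forces $e=0$ and gives $L_1$ and $L_2$.

For $j=2$ we need $M$ and $\E\otimes M$ to be acyclic. If $M=-H+if$, this says $T\cong\Oc(-i-1)^3$ and gives $M_1$, whose dual is $M_2$. For the other acyclic $M$, either $A+M$ is effective, or $e=0$ and $M=iH-f$ with $i\leqslant-3$. In the latter case $\chi(\E\otimes M)=(i+3)\alpha+(i+2)\beta<0$. So there are no other solutions. For all four line bundles, $W|_Y$ appears in the table, so $\kappa=0$.

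Since $\Ext^1(B,A)=\Ext^1(\Oc(\beta),\Oc(\alpha)\oplus\Oc(\alpha+e))$, every extension \eqref{eq:T} comes from some $\E$. The bundle $\Oc(t)^3$ is such an extension if and only if $3t=2\alpha+\beta+e$ and $t\geqslant\alpha+e$. These are the stated conditions. They hold, for example, when $(b,k)=(5e+2,6e+3)$.
\end{proof}

\begin{rem}
For $(e,b,k)=(1,7,9)$ and non-split $\E$ one has $T=\Oc(2)^3$. So $\varphi^*\Oc(2,8)$ is Ulrich on $X_1$; note that it has $24=\deg X_1$ sections. This case is missing from \cite[Thm.\ 2.1]{FF1}.
\end{rem}

\section{Vanishing of obstructions}\label{S:van}

\begin{lemma}\label{lem:bounds}
Let $\cU$ be Ulrich with $\kappa=0$.
\begin{itemize}
\item[(i)] $H^2(V(H+jf))=0$ for $j\geqslant-e-1$. The degrees of $\cH^0(N_2)$ are $\geqslant e$, and those of $\cH^{-1}(N_2)$ are $\leqslant-2$.
\item[(ii)] The degrees of $\cH^0(N_1)$ are $\geqslant e-1+n/2$, and those of $\cH^{-1}(N_1)$ are $\leqslant-1$.
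\item[(iii)] $H^2(D,W(-H-nf)|_D)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $Rp_*V=0$ and Lemma \ref{lem:basic}(i) throughout.

(i) By \eqref{eq:K2}, $H^2(V(H+jf))\cong H^3(V(-H+(j+e)f))$. This vanishes because $h-f$ is effective. The same group equals $H^1(\cH^0(N_2)(j))$, which gives the first bound. The second follows from $H^0(V(H+f))\subseteq H^0(W)=0$.

(ii) Let $t_1\geqslant t_2\geqslant t_3>0$ be the degrees of $T$, and let $i=t_1+t_3$. Then $2i\geqslant\deg T\geqslant n$. We have
\[
H^1(\cH^0(N_1)(-e-i))=H^2(V(h-if))\cong H^3(V\otimes\Omega(-if)).
\]
By \eqref{eq:K1} there is a generically surjective map $\Oc(-h+(t_2-t_3)f)\oplus\Oc(-h)\to\Omega(-if)$. As $\xi-h=H$ is effective, the last group vanishes. The second bound follows from $H^0(W(-C))=0$.

(iii) Since $\xi|_D=B$, the group is $H^2(V(-(\alpha+e)f)|_D)\cong H^3(V(-D-(\alpha+e)f))$. It vanishes because $\xi-D-(\alpha+e)f=H+C$.
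\end{proof}

\begin{theo}\label{thm:van}
If $\cU,\cU'$ are Ulrich with $\kappa=0$, then $\Ext^2(\cU,\cU'(-f))=0$, and $\Ext^i(\cU,\cU')=0$ for $i\geqslant2$.
\end{theo}

\begin{proof}
By \eqref{eq:ext2Y}, $R^2p_*(\cU^\vee\otimes\cU')=0$. So $\Ext^3$ vanishes, and $\Ext^2(\cU,\cU'(-f))$ surjects onto $\Ext^2(\cU,\cU')$. Replacing $\cU$ by its Ulrich dual, we have to show that
\[
H^2(W\otimes W'(L))=0,\qquad\text{where }L:=-\Theta-f=-H-(n-1)f .
\]
Let $\omega$ be a linear form on this space, and let $s_D$ be an equation of $D$. For $j\in\mathbb Z$, cup product defines a bilinear form
\[
\Phi_j:H^1(W(-jf))\times H^1(W'(L-D+jf))\to\mathbb C,\qquad (x,y)\mapsto\omega(s_D\,xy).
\]
Exchanging the roles of $W$ and $W'$ gives forms $\Phi'_j$. Put $j_0=n+e$ and $j_1=\beta-\alpha-e-1$, so that $j_1<j_0$.

\smallskip\noindent
\emph{Step 1: $\rk\Phi_{j_0}\leqslant\rk\Phi'_{j_1}$.}
Let $M=p^*T(-H-(\alpha+j_0)f)$. The evaluation map $p^*T\to\Oc(h)$ and the quotient in \eqref{eq:T} give surjections
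\[
q_0:M\to\Oc(D-j_0f),\qquad q_1:M\to\Oc(L+j_1f).
\]
Since $D=\Pp(B)$, their restrictions to $D$ have the same kernel. Hence
\[
\cF:=q_0^{-1}\big(s_D\,\Oc(-j_0f)\big)=q_1^{-1}\big(s_D\,\Oc(L-D+j_1f)\big).
\]
Write $q_i|_\cF=s_Du_i$. The map $u_0:\cF\to\Oc(-j_0f)$ is onto, with kernel $\Omega(-H-(\alpha+j_0)f)$. By \eqref{eq:K1} and $Rp_*V=0$,
\[
H^2(W\otimes\ker u_0)\cong H^3(V(C-\xi))=0 .
\]
So $u_0:H^1(W\otimes\cF)\to H^1(W(-j_0f))$ is surjective.

Next, $(\ker q_1)^\vee(L)=\Oc((e+1)f)\oplus\Oc(f)$, and $H^1(W'(jf))=0$ for $j\geqslant0$. Therefore
\[
q_1^\vee:H^1(W'(-j_1f))\to H^1(W'\otimes M^\vee(L))
\]
is surjective. To each $y\in H^1(W'(L-D+j_0f))$ we can thus assign, linearly, a class $z$ with $q_1^\vee z=q_0^\vee y$. For $x\in H^1(W\otimes\cF)$ we obtain
\[
\Phi_{j_0}(u_0x,y)=\omega(q_0(x)\,y)=\omega(q_1(x)\,z)=\pm\Phi'_{j_1}(z,u_1x).
\]
This proves the inequality. By symmetry, $\rk\Phi'_{j_0}\leqslant\rk\Phi_{j_1}$ as well.

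\smallskip\noindent
\emph{Step 2: $\Phi_{j_0}=\Phi'_{j_0}=0$.}
The forms $\Phi_j$ define a homomorphism of graded modules over $\mathbb C[x_0,x_1]$,
\[
\bigoplus_jH^1(W'(L-D+jf))\to\bigoplus_jH^1(W(-jf))^\vee=\bigoplus_jH^0(\Oc_{\Pp^1}(j-1))^a .
\]
Its target is free, and $\rk\Phi_j$ is the Hilbert function of its image. If $E\neq0$ is a subspace of a graded piece of a free module, then $x_0E\neq x_1E$. So $\rk\Phi_j$ is strictly increasing as soon as it is non-zero. The same holds for $\rk\Phi'_j$, hence for the sum of the two ranks. By Step 1 this sum is no larger at $j_0$ than at $j_1<j_0$. It therefore vanishes at both.

\smallskip\noindent
\emph{Step 3: $\omega(s\cdot w)=0$ for all $s\in H^0(W(f))$ and $w\in H^2(W'(L-f))$.}
By Lemma \ref{lem:bounds}(iii), $w=s_Dw_1$ with $w_1\in H^2(W'(L-D-f))$. Pull back an exact sequence
\[
0\to\Oc(-1)\to\Oc(j_0-1)^{j_0+1}\to\Oc(j_0)^{j_0}\to0
\]
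from $\Pp^1$ and tensor it with $W'(L-D)$. The middle term is a sum of copies of $V'(H+(\alpha+e)f)$, which has no $H^2$ by Lemma \ref{lem:bounds}(i). So $w_1$ is a sum of products $\eta y$ with $\eta\in H^1(\Oc_{\Pp^1}(-j_0-1))$ and $y\in H^1(W'(L-D+j_0f))$. For these, $\omega(s\,s_D\,\eta y)=\Phi_{j_0}(s\eta,y)=0$. The same holds with $W$ and $W'$ exchanged.

\smallskip\noindent
\emph{Step 4: $\omega=0$.}
Let $\cN$ be the cone of $\Oc(-f)^a\to W$, and define $\cN'$ likewise. Since $\Oc(L-2f)$ is acyclic, Step 3 says that $\omega$ vanishes on the kernel of
\[
H^2(W\otimes W'(L))\to H^2(\cN\otimes\cN'(L)),
\]
where tensor products are derived. It is enough to show that the target is zero.

By \eqref{eq:N2} and \eqref{eq:N1} there is a triangle $p^*N_1(-H)\to\cN\to p^*N_2(-D+\beta f)$. So $\cN\otimes\cN'(L)$ is built from four terms. The two mixed ones are acyclic, because $L-H-D$ has degree $-1$ on the fibres of $\varphi$. The direct images on $\Pp^1$ of the other two are
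\[
N_1\otimes N_1'\otimes\big(\Oc(1-n-e)\oplus\Oc(1-n-2e)\big)[-1],\qquad N_2\otimes N_2'\otimes\Oc(1-e)[-1].
\]
These complexes live in cohomological degrees $\leqslant1$. By Lemma \ref{lem:bounds}, all the degrees of their sheaves $\cH^1$ are $\geqslant-1$. Hence they have no $H^2$.
\end{proof}

\section{Irreducibility of the moduli spaces}\label{S:irr}

For later use we work with a larger class than that of Ulrich bundles.

\begin{dfntn}
A standard bundle $W$ is \emph{admissible} if $H^2(\End(W)(-f))=0$.
\end{dfntn}

This is an open condition, preserved by $W\mapsto W^*$. By Theorem \ref{thm:van} it holds if $W(\xi)$ is Ulrich with $\kappa=0$. It also holds if $W$ is standard with rigid general fibre, since then $R^2p_*\End(W)=0$ and $R^1p_*\End(W)$ is torsion.

\begin{theo}\label{thm:irr}
The stack of admissible bundles with a given Chern character is smooth, and it is irreducible if not empty.
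\end{theo}

\begin{proof}
By admissibility and \eqref{eq:ext2Y}, $H^2(\End W)=0$, and $H^1(\End W)\to H^1(\End W|_Y)$ is onto for every $Y$. So the stack is smooth, and restriction to each $Y$ is a smooth morphism. The locus where $W|_Y$ is a given $G\in\cC$ then has codimension $\ext^1(G,G)$. There are finitely many $G$ of each rank and a one-parameter family of fibres. So on a dense open substack $\mathfrak S$ the following holds:
\begin{center}
the general fibre $G_0$ of $W$ is rigid, and every fibre $G$ has $\ext^1(G,G)\leqslant1$.
\end{center}
We show that any two points of $\mathfrak S$ lie in a family over an irreducible base.

\smallskip\noindent
\emph{Step 1: the fibres.}
The numbers $d_i=d_i(G)$ are fixed by the Chern character. By duality we may assume $d_0\leqslant0$. We use the table and \eqref{eq:chiY}.

If $G_0$ had a summand $\Oc(h)$ or $\Omega(\xi)$, it would also have a summand $\Omega$ or $\Oc(-D)$, and would not be rigid. So it has neither. If $d_1>0$, no fibre has a summand $\Oc(-H)$, for otherwise $\ext^1(G,\Oc(-H))\geqslant1+d_1\geqslant2$. Likewise, if $d_2>0$, no fibre has a summand $\Omega$. Note that $d_2>0$ implies $d_1>0$. In each of the following cases we find a triple $(E_1,E_2,E_3)$ such that $G_0$ is a sum of copies of the $E_i$.
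\begin{enumerate}
\item $d_1\leqslant0$. A summand of $G_0$ with positive $d_1$ would force a summand $\Oc(-H)$, against rigidity. Take $(\Oc(-H),\Omega,\Oc)$.
\item $d_1>0\geqslant d_2$. A summand of $G_0$ with positive $d_2$ would force a summand $\Omega$, against rigidity. Take $(\Omega,\Oc(-D),\Oc)$.
\item $d_2>0\geqslant d_3$. A summand $\Oc(2H)$ of $G_0$ would force a summand $\Oc$, against rigidity. Take $(\Oc(-D),\Oc,\Oc(H))$.
\item $d_2>0$ and $d_3>0$. No fibre has a summand $\Oc$ or $\Oc(h)$, since it would then also contain $\Oc(2H)^2$ and have $\ext^1(G,G)\geqslant2$. Take $(\Oc(-D),\Oc(H),\Oc(2H))$.
\end{enumerate}
Using \eqref{eq:Om} one sees that each triple is a strong exceptional collection on $Y$.

Moreover, every fibre has a resolution
\begin{equation}\label{eq:res}
0\to K_1\to K_0\to G\to0
\end{equation}
by sums of copies of the $E_i$. To see this consider, for $j=1,2$, the Euler and Koszul sequences
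\begin{gather}
0\to\Oc(-H)^j\to\Oc^{j+1}\to\Oc(jH)\to0,\qquad 0\to\Omega\to\Oc^3\to\Oc(h)\to0,\label{eq:s1}\\
0\to\Oc(-D)\to\Oc\oplus\Oc(H)\to\Oc(h)\to0,\qquad 0\to\Oc(-D)\to\Oc(H)^3\to\Omega(\xi)\to0.\label{eq:s2}
\end{gather}
Pushing out the first one along \eqref{eq:Om}, or twisting it by $H$, we also get
\[
0\to\Omega^j\to\Oc^{j+1}\oplus\Oc(-D)^j\to\Oc(jH)\to0,\qquad0\to\Oc\to\Oc(H)^2\to\Oc(2H)\to0 .
\]
Together with \eqref{eq:Om}, these resolve every summand that can occur, except $\Omega(\xi)$ in cases (1)--(3). That bundle is an extension of $\Oc(2H)$ by $\Oc(h)$, and the horseshoe lemma applies because the triple is strong.

\smallskip\noindent
\emph{Step 2: a filtration.}
Regard the $E_i$ as bundles on $X$. Put $W_3=W$ and, for $i=3,2,1$,
\[
R_i=Rp_*(E_i^\vee\otimes W_i),\qquad W_{i-1}={\rm Cone}(p^*R_i\otimes E_i\to W_i).
\]
On a fibre, this procedure successively removes from the complex $K_1\to K_0$ the copies of $E_3$, $E_2$ and $E_1$. Hence $W_0=0$. Also, the derived fibres of $R_i$ lie in degrees $-1$ and $0$, and the general one lies in degree $0$. A complex on $\Pp^1$ is the sum of its shifted cohomology sheaves, so it follows that $R_i$ is a coherent sheaf. Thus $W$ has a filtration whose factors, starting from the subsheaf, are
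\[
p^*R_3\otimes E_3,\qquad p^*R_2\otimes E_2,\qquad p^*R_1\otimes E_1 .
\]
The ranks and Euler characteristics of the $R_i$ are determined by $\ch(W)$.

\smallskip\noindent
\emph{Step 3: a parameter space.}
Take two points of $\mathfrak S$. For $l\gg0$ their sheaves $R_i$ are cokernels of injective maps $\Oc(-l-1)^{x_i}\to\Oc(-l)^{y_i}$, with the same $x_i,y_i$ for both points. So the two triples $(R_i)$ belong to a flat family over an affine open subset $Z$ of a space of matrices.

For $i<j$ the complex $Rp_*(E_i^\vee\otimes E_j)$ is a vector bundle. Hence $\Ext^q(p^*R\otimes E_i,p^*R'\otimes E_j)=0$ for $q\geqslant2$ and all coherent sheaves $R,R'$ on $\Pp^1$. Consequently the relative $\Ext^1$ of the second factor by the first commutes with base change on $Z$. A finite set of generators of this module gives a flat family over some $Z\times\mathbb A^q$ containing all such extensions. Repeating this for the last factor, we get a flat family over an irreducible rational variety which contains both given bundles. Its admissible locus is open, and the theorem follows.
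\end{proof}

\begin{cor}\label{cor:irr}
If $\bu$ has $\kappa=0$ and $\fM(\bu)\neq\emptyset$, then $\fM(\bu)$ is smooth and irreducible, and $\cM(\bu)$ is irreducible and unirational. The stable locus of $\cM(\bu)$ is smooth, of dimension $1-\chi(\bu,\bu)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:van}, $\fM(\bu)$ is open in a stack of admissible bundles. It is bounded, so one value of $l$ and finitely many $Z$ suffice in Step 3. One of the resulting rational varieties dominates $\cM(\bu)$. The last assertion follows from $\Ext^2=\Ext^3=0$.
\end{proof}

\section{Existence and stability in every rank}\label{S:ex}

\subsection{Numerical invariants}
On $\FF_e$ put $\Gamma=C+\frac e2f$ and $\gamma=b-\frac32e=n+\frac e2\geqslant2$. Then $\Gamma^2=0$, $\Gamma f=1$, $c_1(\E)=3\Gamma+\gamma f$, and the Todd class is $(1+\Gamma)(1+f)$. Write $[F]=\ch(F)(1+\Gamma)(1+f)$. For a standard bundle $W$ of rank $r$, with $P$ and $Q$ as in \eqref{eq:N2}, define $\rho,y,m,v$ by
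\[
[P]=\rho+a\Gamma+yf+\chi(W)\,\Gamma f,\qquad[Q]=-(m+vf).
\]
These classes determine $\ch(W)$. Here $a=h^0(W|_Y)$, $m=-d_0$ and $\rho=r-m$. We also put
\[
s=a-\rho=d_2,\qquad \delta=y-\tfrac e2s .
\]
One has $m=0$ exactly when $c_1(W)$ is a pull-back. In that case Grothendieck--Riemann--Roch gives $\varphi_*c_2(W)=-c_1(Q)=vf$.

We mark the invariants of $W^*$ with a star. By relative duality and the relative Euler sequence, $[Q^*]$ and $[P^*]$ are obtained from
\[
-[Q]\qquad\text{and}\qquad\big([P]-[Q]\ch(\E)\big)(1-3\Gamma)(1-\gamma f)
\]
by changing the sign of the part of degree one. This gives
\begin{equation}\label{eq:dual}
a^*=3r-a,\qquad m^*=-m,\qquad v^*=v,\qquad y+y^*+2v=\gamma r .
\end{equation}
If $m=0$, it also gives $\chi(W^*)=\chi(W)+\gamma a^*-3y-3v$. So, when $m=\chi(W)=0$,
\begin{equation}\label{eq:y}
\chi(W^*)=0\iff y=\tfrac13\gamma a^*-v\iff\delta=\tfrac13ba^*-er-v .
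\end{equation}
For acyclic $W$, the triangles \eqref{eq:N2} and \eqref{eq:N1} give
\begin{equation}\label{eq:yN}
\delta=\chi(N_1),\qquad y=\chi(N_1)-\tfrac e2\rk N_1,\qquad v=\chi(N_2)-\tfrac e2\rk N_2 .
\end{equation}

\begin{lemma}\label{lem:pos}
Let $\cU$ be Ulrich with $\kappa=0$.
\begin{itemize}
\item[(i)] One has $\delta,y,v\geqslant0$. Moreover $v=0$ if and only if $W\cong\varphi^*P$.
\item[(ii)] If the general fibre of $W$ has no summand $\Omega$ and exactly $w$ summands $\Oc(-H)$, then $y\geqslant\gamma w$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds}, each summand of each cohomology sheaf contributes non-negatively to \eqref{eq:yN}. For $N_2$ each contribution is positive. This proves (i).

In (ii), the surjection $R^1p_*W(-H)\to R^1p_*(W(-H)|_D)$ is a map between sheaves of the same rank $w$, so they have the same degrees. These are $\geqslant n-1$ by Lemma \ref{lem:bounds}(iii). Thus $\cH^0(N_1)$ has $w$ degrees $\geqslant n+e-1$, and each contributes at least $\gamma$ to $y$.
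\end{proof}

For acyclic standard bundles $W_1,W_2$ put $\Xi(W_1,W_2)=-\chi(W_1^*,W_2)$. By \eqref{eq:N2}, $R\varphi_*(W_1\otimes W_2)$ has class $P_1\otimes P_2-Q_1\otimes Q_2\otimes\det\E$. Riemann--Roch then gives
\[
\Xi(W_1,W_2)=-\int[P_1][P_2](1-2\Gamma)(1-(\gamma-1)f)+\int[Q_1][Q_2](1+\Gamma)(1+f),
\]
that is,
\begin{equation}\label{eq:Xi}
\Xi(W_1,W_2)=\Xi_{12}+\Xi_{21}+m_1m_2,\qquad \Xi_{ij}=(\gamma-1)\rho_is_j+y_i(\rho_j-s_j)+v_im_j .
\end{equation}

\subsection{Existence}

\begin{lemma}\label{lem:construct}
Let $r\geqslant2$, $0<a<3r$ and $\delta,v\geqslant0$ be integers. Assume that $3\leqslant a\leqslant3r-3$ if $v>0$, and that $\delta\geqslant v$ if $a\leqslant r$. Then there is an acyclic admissible bundle with $m=0$ and these invariants.
\end{lemma}

\begin{proof}
Let $W$ be acyclic and standard. Let $J\subset W|_Y$ be a subbundle isomorphic to $\Oc(-H)$, $\Omega$ or $\Oc(-D)$, with quotient $J'\in\cC$. The \emph{modification} $W^+=\ker(W\to J')(f)$ is locally free and fits in
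\[
0\to W\to W^+\to J\to0,\qquad0\to J'\to W^+|_Y\to J\to0 .
\]
So $W^+$ is acyclic and standard, with the same general fibre as $W$. In the three cases, $(\delta,v)$ increases by $(1,0)$, $(1,1)$ and $(0,1)$ respectively. Below, modifications are made on distinct general fibres, using the subbundles in \eqref{eq:s1} and \eqref{eq:s2}. The general fibre will always be rigid, so the result is admissible.

Suppose $a\leqslant r$. Start from $\Oc(-f)^a$ and make $v$ modifications with $J=\Omega$. If $a<r$, add a direct summand $p^*R(-H)$, where $R$ is a bundle of rank $r-a$ with $\chi(R)=\delta-v$. If $a=r$, make instead $\delta-v$ modifications with $J=\Oc(-H)$.

Suppose $a>r$. Choose a bundle $R$ on $\Pp^1$ of rank $a-r$, with degrees $\leqslant-1$ and $\chi(R)=-\delta$. Let $P$ be the cokernel of a general map $\pi^*R(-H)\to\Oc(-f)^a$. Such a map is a general section of a globally generated bundle on $\Pp^1$ with fibre $\Hom_{\Pp^1}(\Oc(-1)^{a-r},\Oc^a)$.

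In this vector space, the maps which are not inclusions of subbundles have codimension at least $r\geqslant2$. The cokernels $G$ of the remaining maps form a complete family of globally generated bundles. If $G$ has a summand $\Oc(j)$ with $j\geqslant3$, then
\[
\ext^1(G,G)\geqslant h^1(G(-j))\geqslant1+jr-a\geqslant2,
\]
so this too happens in codimension at least two. A general section avoids both loci. Hence $\varphi^*P$ is an acyclic standard bundle with invariants $(\delta,0)$ and balanced general fibre. If $v>0$, that fibre has a summand $\Oc\oplus\Oc(H)$ when $a<2r$, and a summand $\Oc(H)^3$ when $2r\leqslant a\leqslant3r-3$. Make $v$ modifications with $J=\Oc(-D)$.
\end{proof}

\begin{theo}\label{thm:exist}
Part {\rm(c)} of the Main Theorem holds.
\end{theo}

\begin{proof}
\emph{Necessity.} Let $\cU$ be any Ulrich bundle with $c_1(W)=\varphi^*\Oc(a-r,z)$. Since $W$ and $W^*$ have the same slope, $2c_1(W)\xi^2=r\Theta\xi^2$. This says $c_1(\cU)=c_1(r,a)$. Let $\sigma=D\cap\varphi^{-1}(C)$. By Lemma \ref{lem:basic},
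\[
H^2(W(-C))=H^2(V(h+ef))=0,\quad H^2(W(-D))=H^2(V(A))=0,\quad H^3(W(-C-D))=0 .
\]
The Koszul complex of $\sigma$ then gives $H^1(W|_\sigma)=0$. So the integer $\chi(W|_\sigma)=\frac13b(3r-a)-er$ is non-negative. Together with the same statement for $W^*$, this shows that $N$ is a non-negative integer.

Assume now $\kappa=0$. Then $a=h^0(W|_Y)$, and by \eqref{eq:y} the triple $(r,a,v)$ determines $\ch(\cU)$. By Corollary \ref{cor:irr}, each non-empty $\cM(r,a,v)$ is therefore an irreducible and connected component. Lemma \ref{lem:pos}(i) gives $v,\delta,\delta^*\geqslant0$, that is $0\leqslant v\leqslant N$, and it characterizes $v=0$.

If $v>0$ then $N_2\neq0$, so some fibre is not a sum of bundles $\Oc(jH)$. As $d_0=0$, that fibre has a summand $\Oc(h)$ or $\Omega(\xi)$. Hence $a\geqslant3$, and dually $a^*\geqslant3$.

\emph{Sufficiency.} If $a_0=0$, then $e=v=0$ and we take $L_1^{\oplus r}$ or $L_2^{\oplus r}$. Otherwise define $\delta\geqslant0$ by \eqref{eq:y}. If $a\leqslant r$, then $a^*\geqslant2a$, and so $\delta-v\geqslant\frac23ba-er-2N=er\geqslant0$. Thus Lemma \ref{lem:construct} gives an acyclic admissible bundle $W_1$ with invariants $(r,a,v)$ satisfying \eqref{eq:y}. In the same way it gives $W_2$ with invariants $(r,a^*,v)$.

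By \eqref{eq:dual} and \eqref{eq:y}, $\ch(W_1)=\ch(W_2^*)$. On the stack of admissible bundles with this character, the open conditions ``$W$ is acyclic'' and ``$W^*$ is acyclic'' are thus both non-empty. By Theorem \ref{thm:irr} some $W$ satisfies both. Since $W(-\xi)$ is acyclic for every standard bundle, $W(\xi)$ is Ulrich.
\end{proof}

\subsection{Stability}

\begin{theo}\label{thm:stable}
Part {\rm(d)} of the Main Theorem holds.
\end{theo}

\begin{proof}
By \eqref{eq:y} and \eqref{eq:Xi},
\[
-\chi(\cU,\cU)=\Xi(W^*,W)=(\gamma-1)r^2+y(2r-a^*)+y^*(2r-a)=\tfrac23\gamma aa^*-r^2-rv .
\]
With Corollary \ref{cor:irr} this gives smoothness and the dimension. By duality we may assume $a=a_0$. For $e=0$ the same formulas give
\begin{equation}\label{eq:L2}
\chi(\cU,L_2)=r-a-2(N-v),\qquad\chi(L_2,\cU)=r+a-4N-v .
\end{equation}
Both are $\leqslant0$ if $a\geqslant r$, since $N=ab/3$ and $b\geqslant2$. If one of them is positive, then by Theorem \ref{thm:van} there is a non-zero map between $L_2$ and $\cU$, so $\cU$ is not stable. Conversely, assume that $\cM(r,a,v)$ has no stable point. We prove that $e=0$ and that one of the numbers \eqref{eq:L2} is positive.

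\smallskip\noindent
\emph{Step 1.} A general $\cU$ fits in a sequence $0\to\cU'\to\cU\to\cU''\to0$ of non-zero Ulrich bundles with $\cU'$ stable. Both have $\kappa=0$, since $\kappa$ is additive and non-negative. Such sequences form a relative Quot scheme dominating the base of a complete family. At a general point of a dominant component, the differential of the projection is onto. By \cite[Prop.\ 2.2.7]{HL}, the map $\Ext^1(\cU,\cU)\to\Ext^1(\cU',\cU'')$ is then zero. It is also surjective, by Theorem \ref{thm:van}. So $\Ext^1(\cU',\cU'')=0$. Setting $W_1=(W')^*$, we get
\begin{equation}\label{eq:neg}
\Xi(W_1,W'')=-\chi(\cU',\cU'')\leqslant0 .
\end{equation}

\smallskip\noindent
\emph{Step 2.} By the proof of Theorem \ref{thm:irr}, the general fibres of $W$ and $W^*$ are balanced sums of bundles $\Oc(jH)$. For $W^*$ all $j$ are $\geqslant0$, since $a^*>r$. Now $W_1$ is a quotient of $W^*$, and $W''$ is a quotient of $W$. So their general fibres have no summand $\Omega$ or $\Oc(-D)$, and that of $W_1$ has no summand $\Oc(-H)$. Let $w$ be the number of summands $\Oc(-H)$ in the general fibre of $W''$.

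Let $\lambda$ be the formal class with $(r,m,s,y,v)=(1,0,-1,\gamma,0)$ and $y^*=0$. It satisfies \eqref{eq:dual} and \eqref{eq:y}, and for $e=0$ it is the class of $L_2(-\xi)$. Let $W_2$ be the formal class $W''-w\lambda$, and extend $\Xi$ bilinearly. Then $m_1=m_2=-\mu$ for some $\mu\geqslant0$. The table, Lemma \ref{lem:pos} and \eqref{eq:dual} give, for $i=1,2$,
\[
\rho_i=r_i+\mu,\qquad\mu\leqslant s_i\leqslant2r_i,\qquad y_i,\,y_i^*,\,v_i\geqslant0,\qquad y_i+2v_i\leqslant\gamma r_i .
\]
In particular $W_2=0$ if $r_2=0$. We claim that
\begin{equation}\label{eq:claim}
\Xi(W_1,W_2)>0\quad\text{if }r_2>0 .
\end{equation}
Indeed, $\Xi_{ij}$ is an affine function of the point $(y_i,v_i)$, which lies in the triangle with vertices $(0,0)$, $(0,\gamma r_i/2)$ and $(\gamma r_i,0)$. As $\gamma-1\geqslant\gamma/2$, its values at these vertices are at least
\[
\tfrac12\gamma r_is_j,\qquad\tfrac12\gamma r_i(s_j-\mu),\qquad\gamma r_i(\rho_j-\tfrac12s_j),
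\]
which are all non-negative. So $\Xi(W_1,W_2)\geqslant\mu^2$, and we may assume $\mu=0$. Then \eqref{eq:y} gives $y_i\leqslant\frac23\gamma r_i$, so $\Xi_{ij}>0$ whenever $s_j>0$. If $s_1=s_2=0$, then $\Xi_{12}=y_1r_2$ with $y_1=y_1^*+\frac13\gamma r_1>0$. This proves \eqref{eq:claim}.

\smallskip\noindent
\emph{Step 3.} By \eqref{eq:Xi},
\[
\Xi(W_1,\lambda)=2y_1+\rho_1-s_1=2\delta_1+(e-1)s_1+\rho_1 .
\]
If $e>0$ this is positive, and then \eqref{eq:claim} contradicts \eqref{eq:neg}. So $e=0$.

If $r_2=0$, then $\cU''$ has the class of $L_2^{\oplus w}$, and $\chi(\cU,L_2)=w+\chi(\cU',\cU'')/w>0$. If $r_2>0$, then \eqref{eq:neg} and \eqref{eq:claim} give $\chi(\cU',L_2)=-\Xi(W_1,\lambda)>0$. So there is a non-zero map $\cU'\to L_2$, which is an isomorphism by stability. Then $\chi(L_2,\cU)=1+\chi(\cU',\cU'')>0$.
\end{proof}

\section{Final remarks: Ulrich bundles with $\kappa>0$}\label{S:final}

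It is natural to hope that $\cM(\bu)$ is irreducible for every $\bu$. This is false.

\begin{theo}\label{thm:counter}
Let $(e,b,k)=(0,2t,3t)$ with $t\geqslant4$. There is a Chern character $\bu$ of rank $3$, with $\kappa=3$, such that the stable locus of $\cM(\bu)$ has a component of dimension $4t+10$ and a component of dimension at least $5t+7$.
\end{theo}

\begin{proof}
Here $\E$ splits, $X=Y\times\Pp^1$ and $\xi=\xi_Y+tf$. Also $D=\ell\times\Pp^1$, where $\ell\subset Y$ is the exceptional curve, and $M_2(-\xi)=\Oc_Y(-\ell)\boxtimes\Oc(2t-1)$.

Let $Z\subset Y\setminus\ell$ consist of three points on distinct rulings. Since $H^2(\Oc_Y(-3H))=0$, there are locally free extensions
\[
0\to\Oc_Y(-H)\to\cG\to I_Z(2H)\to0 .
\]
Adding an element of $H^1(\Oc_Y(-3H))\cong H^1(\Oc_\ell(-3))$ to the extension class keeps $\cG$ locally free. So we can choose such bundles $\cG_0$ and $\cG_1$ with
\[
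\cG_0|_\ell=\Oc(-1)\oplus\Oc(2),\qquad\cG_1|_\ell=\Oc\oplus\Oc(1).
\]
Both $\cG$ and $\cG(-2\xi_Y)\cong\cG^\vee(K_Y)$ are acyclic. By K\"unneth, $\cU_\cG=\cG(\xi_Y)\boxtimes\Oc(2t-1)$ is Ulrich, with $\kappa=3$. It is stable, because Ulrich line bundles have $\kappa=0$. So $\cG$ is simple, and $\Ext^2(\cG,\cG)=0$ since $-K_Y$ is effective and non-zero. Riemann--Roch gives $\ext^1(\cU_\cG,\cU_\cG)=\ext^1(\cG,\cG)=9$. Moreover
\begin{align*}
\Ext^\bullet(M_2,\cU_\cG)&=H^\bullet(\cG|_\ell(-1))\otimes H^\bullet(\Oc(-t)),\\
\Ext^\bullet(\cU_\cG,M_2)&=H^\bullet(\cG(-h))\otimes H^0(\Oc(t))=\mathbb C^{3t+3}[-1].
\end{align*}
Put $\cU_i=M_2\oplus\cU_{\cG_i}$ and $\bu=\ch(\cU_i)$. Then $-\chi(\bu,\bu)=4t+9$. The bundle $\cU_1$ has no self-$\Ext^2$ or $\Ext^3$, so $\fM(\bu)$ is smooth of dimension $4t+9$ at $\cU_1$.

On $D$ we have $\cU_0(-\xi)|_D=\mathcal K\oplus\mathcal Q$, where $\mathcal K=\Oc_D(1,2t-1)\oplus\Oc_D(2,t-1)$ and $\mathcal Q=\Oc_D(-1,t-1)$. Consider deformations of the pair formed by $\cU_0(-\xi)$ and the subbundle $\mathcal K$ of its restriction to $D$. Infinitesimal automorphisms, first order deformations and obstructions lie in $H^0$, $H^1$ and $H^2$ of the sheaf
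\[
\mathcal P=\ker\big(\End\,\cU_0\to\mathcal K^\vee\otimes\mathcal Q\big),\qquad\mathcal K^\vee\otimes\mathcal Q=\Oc_D(-2,-t)\oplus\Oc_D(-3,0).
\]
The group $H^3(\mathcal P)$ is a quotient of $H^3(\End\,\cU_0(-D))=\Hom(\cU_0,\cU_0(K_X+D))^\vee$, which vanishes by semistability. So at this point the stack of pairs has dimension at least
\[
-\chi(\mathcal P)=(4t+9)+(t-3)=5t+6 .
\]
Its map to $\fM(\bu)$ is unramified there, because $\Hom(\mathcal K,\mathcal Q)=0$. Hence $\fM(\bu)$ has dimension at least $5t+6$ at $\cU_0$.

A non-stable bundle near $\cU_i$ has an Ulrich line bundle as a subbundle or as a quotient. By Theorem \ref{thm:line} and semicontinuity, this line bundle is $M_2$ and the map is unique up to scalars. The other factor is then a small deformation of $\cU_{\cG_i}$. The relevant extension spaces have dimension at most $3t+3$. So these bundles form a substack of dimension at most $-1+8+(3t+3)<4t+9$. Both components found above therefore have stable general member. Passing from the stack to the moduli space adds $1$ to their dimensions.
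\end{proof}

Two problems are not settled here. First, we have not classified the components with $\kappa>0$. They can occur in the spaces of the Main Corollary: the bundles $\cU_\cG$ have first Chern class $c_1(2,3)$ and lie in a further component, of dimension $9$. Second, for $\kappa=0$ and $c_1\notin r\xi+\varphi^*{\rm Pic}(\FF_e)$ we have proved smoothness and irreducibility, but have not decided which spaces are non-empty. By Theorem \ref{thm:line}, the answer depends on the extension class of $\E$ already in rank one.

\end{document}
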